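\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Len}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}
\begin{document}

\title{Exact distance and minimal geodesics for conformal $H^{o}$ metrics
on the space of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shah bounded the distance between planar curves in the $H^o$ metric with
conformal factor $e^{A\ell}$ above and below by multiples of the area swept
out, and conjectured a criterion for a geodesic to be locally minimal. We
replace the two bounds by an identity. For every conformal factor depending
only on the length $\ell$, the Riemannian distance is the distance of an
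explicit Finsler seminorm, and this seminorm is the derivative of the
distance along every smooth path. We then prove Shah's conjecture for free
immersions, including the case of equality in his criterion. The results
extend to hypersurfaces.
\end{abstract}

\section{Introduction}

This paper determines the distance, and identifies the locally minimal
geodesics, for a family of Riemannian metrics used to compare shapes in
Computer Vision. Michor and Mumford [8] proved that the $H^o$ metric assigns
distance zero to any two closed curves which can be deformed into each
other. Yezzi and Mennucci [13] and Shah [12] removed the degeneracy by
multiplying the metric by a function $\varphi(\ell)$ of the length. The main
theorem of [12] says that for $\varphi=\ell$ the distance is the infimum of
the area swept out. For $\varphi=e^{A\ell}$ it gives two bounds, which
differ by a factor exponential in the length. Lower bounds by the swept area
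or volume were later obtained for more general weights and for hypersurfaces
[9,4]; see the survey [3]. To our knowledge, the gap between Shah's bounds
has not been closed, and his conjecture [12, \S5] on the minimality of
geodesics has remained open.

In \S3 we close the gap for every continuous $\varphi$. We find a seminorm
$N$ on normal velocities, given in closed form when $\varphi=e^{A\ell}$,
such that the distance is the infimum of $\int N\,dt$. We also show that $N$
is the derivative of the distance, so that no smaller integrand is possible.
In \S4 we prove the conjecture, for every increasing $\varphi$ with
$\varphi''>0$. The geodesic is compared there with all paths of immersed
curves, however far from it they go. Hypersurfaces are treated in \S5. We do
not address the existence of a shortest path between two prescribed curves.

Several ingredients come from earlier work. The upper bound uses the teeth
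of [8], which were adapted to conformal metrics in [12] at Mumford's
suggestion; we let their slope vary along the curve and optimize it. Norms
defined by a similar optimization over weights are known in statistics [7].
Punctures have been used to bound the area of a homotopy in [10,5]. The
argument of \S4 follows the classical Hamilton--Jacobi method. It uses the
distance-weighted symmetric difference of [1], and an extension of the unit
normal of the kind used in [6].

\section{The Framework}

Let $c:S^1\to\R^2$ be a smooth immersion, with arclength element
$ds=|c_\theta|d\theta$, length $\ell$, unit normal $n=ic_\theta/|c_\theta|$
and curvature $\kappa$, where $c_{ss}=\kappa n$. The norms $\|\cdot\|_p$ are
taken with respect to $ds$. The immersion is \emph{free} if no nontrivial
reparametrization fixes it. Equivalently, $\ell$ is the least period of its
arclength parametrization. Embeddings are free.

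Fix a continuous function $\varphi:(0,\infty)\to(0,\infty)$. A \emph{path}
is a smooth family of immersions $c(t)=c(t,\cdot)$ over a compact interval.
Its normal velocity is $a=a_c=c_t\cdot n$. Its speed, its length and the
area it sweeps out are
\[
v_c=\Big(\varphi(\ell)\int a^2ds\Big)^{1/2},\qquad
\Len(c)=\int v_c\,dt,\qquad \alpha(c)=\iint|a|\,ds\,dt .
\]
These are unchanged by time-dependent reparametrizations of $S^1$. By such a
reparametrization any path can be made \emph{horizontal}, that is, $c_t=an$
[8]. A path \emph{joins} $c_0$ to $c_1$ if its ends are reparametrizations
of $c_0$ and $c_1$, and $\dist(c_0,c_1)$ is the infimum of $\Len$ over such
paths. This is the pseudometric $dist_{G^\varphi}$ of [12] on each component
of $B_i=Imm(S^1,\R^2)/Diff(S^1)$. A path is \emph{minimal} if its length is
the distance between its ends. Shah's bounds for $\varphi=e^{A\ell}$, $A>0$,
are
\begin{equation}\label{shah}
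\inf_c\sqrt{Ae}\,\alpha(c)\le\dist(c_0,c_1)\le
\inf_c\sqrt{Ae}\,e^{A\max_t\ell(c(t))/2}\alpha(c).
\end{equation}

For an immersion $c$ of length $\ell$, define
\begin{align*}
K_c&=\big\{u\in L^\infty(S^1):\ \|u\|_2^2+(L-\ell)\|u\|_\infty^2\le\varphi(L)
\text{ for all }L\ge\ell\big\},\\
N_c(a)&=\sup_{u\in K_c}\int ua\,ds .
\end{align*}
Then $N_c$ is a seminorm. The supremum may be restricted to smooth $u$,
because smoothing by the heat kernel increases neither $\|u\|_2$ nor
$\|u\|_\infty$. If $\rho\ge1$ is continuous and $u\in K_c$, then
$\int\rho u^2ds\le\varphi(\int\rho\,ds)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Q}
N_c(a)\le Q_c(a,\rho):=
\Big[\varphi\Big(\int\rho\,ds\Big)\int\frac{a^2}{\rho}\,ds\Big]^{1/2}.
\end{equation}
The choice $\rho=1$ shows that $N_c(a)$ never exceeds the speed.

\section{A Formula for $dist_{G^\varphi}$}

\begin{theorem}\label{main}
Let $\varphi$ be any positive continuous function.

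(i) With the infimum taken over the paths joining $c_0$ to $c_1$,
\[
\dist(c_0,c_1)=\inf_c\int N_{c(t)}(a)\,dt .
\]

(ii) For every path $c$ and every $t$,
\[
\lim_{h\to0}\frac{\dist(c(t),c(t+h))}{|h|}=N_{c(t)}(a).
\]

(iii) If $\varphi=e^{A\ell}$ and $a\not\equiv0$, then
\[
N_c(a)=\frac{\lambda}{\sqrt A}
\exp\Big(\frac A2\int\max\Big\{1,\frac{|a|}{\lambda}\Big\}ds\Big),
\]
where $\lambda$ is the unique positive solution of
$A\int\min\{a^2/\lambda^2,\,|a|/\lambda\}\,ds=1$.
\end{theorem}

The earlier results are special cases. If
$\liminf_{L\to\infty}\varphi(L)/L=0$, then $K_c=\{0\}$ and the distance
vanishes, as in [8]. If $\varphi=\ell$, then $K_c$ is the unit ball of
$L^\infty$, so $N_c(a)=\|a\|_1$ and $\dist=\inf\alpha$, as in [12]. In
general, put $m(\ell)=\inf_{L\ge\ell}(\varphi(L)/L)^{1/2}$. Since
$m(\ell)\sgn a\in K_c$,
\begin{equation}\label{m}
N_c(a)\ge m(\ell)\|a\|_1 ,
\end{equation}
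and constant weights in \eqref{Q} show that equality holds if $a$ is
constant. For $\varphi=e^{A\ell}$ we have $m\ge\sqrt{Ae}$, while the weight
$\rho=1+|a|/(A\|a\|_1)$ gives $N_c(a)<\sqrt{Ae}\,e^{A\ell/2}\|a\|_1$ for
$a\not\equiv0$. Thus (i) implies \eqref{shah}.

The proof rests on four lemmas, two for the upper bound and two for the
lower bound.

\medskip\noindent\textbf{Teeth of Variable Slope}

\begin{lemma}\label{teeth}
For any path $c$ on $[t_0,t_1]$ and any smooth function $\rho(t,\theta)>1$,
\[
\dist(c(t_0),c(t_1))\le\int_{t_0}^{t_1}Q_{c(t)}(a,\rho)\,dt .
\]
\end{lemma}

\noindent\textbf{Proof:} Reparametrize $c$ and $\rho$ together so that
$c_t=an$. By rounding the corners of a triangular wave, choose smooth
$2\pi$-periodic functions $Z_k$ with $|Z_k|\le\pi$ and $|Z_k'|\le1$, such
that $|Z_k'(k\theta)|=1$ outside a subset of $S^1$ of measure at most $1/k$.
Put
\[
c^k=c+k^{-1}\beta Z_k(k\theta)\,n,\qquad\beta=|c_\theta|\sqrt{\rho^2-1}.
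\]
Uniformly in $t$ and $\theta$,
\[
c^k_\theta=c_\theta+\beta Z_k'(k\theta)n+O(1/k),\qquad c^k_t=an+O(1/k).
\]
So for large $k$, $|c^k_\theta|$ lies between two fixed positive constants,
and it equals $\rho|c_\theta|+O(1/k)$ outside the exceptional set. Also
$\det(c^k_\theta,c^k_t)=a|c_\theta|+O(1/k)$. Hence, uniformly in $t$,
\[
v_{c^k}^2=\varphi\Big(\int|c^k_\theta|d\theta\Big)
\int\frac{\det(c^k_\theta,c^k_t)^2}{|c^k_\theta|}d\theta
\longrightarrow Q_{c(t)}(a,\rho)^2 .
\]
The straight segment from $c(t_i)$ to $c^k(t_i)$ has velocity $O(1/k)$ and
consists of immersions whose lengths lie in a fixed compact subset of
$(0,\infty)$. Its length is therefore $O(1/k)$. Apply the triangle
inequality and let $k\to\infty$. Q.E.D.

\begin{lemma}\label{upper}
Along any path,
$\limsup_{h\to0}\dist(c(t),c(t+h))/|h|\le N_{c(t)}(a)$.
\end{lemma}

\noindent\textbf{Proof:} By time reversal it suffices to treat $h>0$. Write
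$c$ for $c(t)$. For $V\in C^\infty(S^1,\R^2)$, let
\[
\nu(V)=\limsup h^{-1}\dist(\tilde c,\tilde c+hV),
\]
where $h\downarrow0$ and the smooth immersion $\tilde c$ tends to $c$ in
$C^1$. Lemma \ref{teeth}, applied to straight segments, gives
$\nu(V)\le Q_c(V\cdot n,\rho)$ for every smooth $\rho>1$. The function $\nu$
is positively homogeneous, and it is subadditive by the triangle inequality.
By the Hahn--Banach theorem there is a linear functional $\Gamma\le\nu$ with
$\Gamma(c_t)=\nu(c_t)$.

Since $|\Gamma(V)|\le Q_c(V\cdot n,\rho)$, we have
$\Gamma(V)=\int u\,(V\cdot n)\,ds$ for some $u\in L^2$. By density,
$\int uf\,ds\le Q_c(f,\rho)$ for all $f\in L^2$. Taking $f=\rho u$ gives
\[
\int\rho u^2ds\le\varphi\Big(\int\rho\,ds\Big),
\]
and this extends by continuity to all smooth $\rho\ge1$. Take
$\rho=1+(L-\ell)\chi$, where $\chi\ge0$ is smooth and $\int\chi\,ds=1$. The
supremum of $\int\chi u^2ds$ over such $\chi$ is $\|u\|_\infty^2$, so
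$u\in K_c$. Hence $\nu(c_t)=\int ua\,ds\le N_c(a)$. Finally, the straight
segment from $c+hc_t$ to $c(t+h)$ has length $O(h^2)$. Q.E.D.

\medskip\noindent\textbf{Separating the Branches of a Curve}

For the lower bound we need to speak of the region on one side of a curve.
An immersed curve may cross or retrace itself, so we first lift it to a
surface in which it is embedded.

Let $c:\R\to\R^2$ be the arclength parametrization of a closed immersed
curve of length $\ell$, and let $\kappa_0=\max|\kappa|$. Then
\begin{equation}\label{chord}
|s-s'|\le\frac1{10\kappa_0}\ \Longrightarrow\
|c'(s)-c'(s')|\le0.1,\quad|c(s)-c(s')|\ge0.9\,|s-s'| .
\end{equation}
Let $\epsilon\le1/(100\kappa_0)$, and let $P$ be a translate of
$\epsilon\Z^2$ which misses the curve. Let $X$ be the universal cover of
$\R^2\setminus P$, with the lifted flat metric and its path distance $d$.
Let $\gamma:\R\to X$ be a lift of $c$, and let $g$ be the deck
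transformation with $\gamma(s+\ell)=g\gamma(s)$.

\begin{lemma}\label{cover}
(i) If $d(\gamma(s),\gamma(s'))\le5\epsilon$, then $|s-s'|\le9\epsilon$.

(ii) Suppose that $\epsilon$ is less than a constant depending only on $c$.
If $\bar\gamma$ is a lift of $c$ whose image is invariant under $g$, then
$\bar\gamma=\gamma(\cdot+s_0)$ for some $s_0$ with $c(\cdot+s_0)=c$.
\end{lemma}

\noindent\textbf{Proof:} (i) The horizontal and vertical lines through $P$
form a grid. A \emph{wall} is a lift to $X$ of an open edge of this grid.
Distinct walls are disjoint, each has length $\epsilon$, and a compact set
meets only finitely many. A wall is a properly embedded line in the simply
connected surface $X$, so it divides $X$ into two sides.

Call $s$ \emph{steep} if $c(s)$ lies on a grid line and the component of
$c'(s)$ normal to that line has modulus at least $1/2$. By \eqref{chord},
during $[s-10\epsilon,s+10\epsilon]$ the curve then meets that line only at
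$s$, where it crosses it. Every closed interval of length $2\epsilon$
contains a steep time, because one component of $c'$ has modulus greater
than $1/2$ throughout the interval. So the steep times form an increasing
sequence $(s_j)_{j\in\Z}$ with $s_{j+1}-s_j\le2\epsilon$ and
$s_j\to\pm\infty$.

Let $\Sigma_j$ be the wall through $\gamma(s_j)$. Let $H_j^-$ be the side
which $\gamma$ leaves at time $s_j$, and $H_j^+$ the side which it enters.
Then $\gamma((s_j,s_{j+1}])\subset H_j^+$ and
$\gamma([s_j,s_{j+1}))\subset H_{j+1}^-$. Hence $\Sigma_{j+1}\subset H_j^+$
and $\Sigma_j\subset H_{j+1}^-$. The connected set
$\Sigma_{j+1}\cup H_{j+1}^+$ misses $\Sigma_j$, so it lies in $H_j^+$.
Likewise $\Sigma_j\cup H_j^-\subset H_{j+1}^-$. It follows that the
$\Sigma_j$ are distinct, that $\gamma(s)\in H_j^+$ for all $s>s_j$, and that
$\gamma(s)\in H_j^-$ for all $s<s_j$.

If $s'>s+9\epsilon$, choose $s_j\in[s+7\epsilon,s+9\epsilon]$. Every arc
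from $\gamma(s)$ to $\gamma(s')$ meets $\Sigma_j$. Its length is thus at
least $|c(s_j)-c(s)|-\epsilon\ge5.3\epsilon$.

(ii) We have $gH_j^\pm=H_{j+j_0}^\pm$, where $j_0\ge1$ is the number of
steep times in $[0,\ell)$. An arc from $\gamma(0)$ to a point $\zeta\in X$
meets finitely many walls. So $\zeta\in H_j^+$ for $j\ll0$ and
$\zeta\in H_j^-$ for $j\gg0$. Consequently every orbit of $g$ has points on
both sides of every $\Sigma_j$, and $\bar\gamma$ meets every $\Sigma_j$. For
each $s$ we may therefore choose $\sigma(s)$ with
\begin{equation}\label{sigma}
d\big(\gamma(s),\bar\gamma(\sigma(s))\big)\le2\epsilon .
\end{equation}
By (i) for $\bar\gamma$, $|s-s'|\le\epsilon$ implies
$|\sigma(s)-\sigma(s')|\le9\epsilon$. Hence
$|\sigma(s)-\sigma(s')|\le9|s-s'|+9\epsilon$ for all $s,s'$.

Suppose that (ii) fails for a sequence $\epsilon_k\to0$, with data
$P_k,\gamma_k,\bar\gamma_k,\sigma_k$. We are free to shift the parameter of
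$\bar\gamma_k$ by periods of $c$, so we may assume that $\sigma_k(0)$ is
bounded. By a diagonal argument, a subsequence of $\sigma_k$ converges
pointwise to a Lipschitz function $\sigma$, and $c\circ\sigma=c$ by
\eqref{sigma}. Since $c$ is locally an embedding of unit speed,
$\sigma(s)=s_0\pm s$. The minus sign would give $c'(s_0/2)=0$. So
$c(\cdot+s_0)=c$, and after another shift $\sigma_k(s)\to s$.

Fix $x_1,x_2$ with $c(x_1)\ne c(x_2)$. For large $k$, \eqref{chord} and
\eqref{sigma} give $|\sigma_k(x_i)-x_i|\le3\epsilon_k$, and so
$d(\gamma_k(x_i),\bar\gamma_k(x_i))\le5\epsilon_k$. Write
$\bar\gamma_k=h_k\gamma_k$ with $h_k$ a deck transformation. Arcs of length
less than $6\epsilon_k$ from $\gamma_k(x_i)$ to $h_k\gamma_k(x_i)$ project
to two loops, which for large $k$ lie in disjoint open discs $B_1,B_2$. Both
represent the conjugacy class of $h_k$, so they are freely homotopic in
$\R^2\setminus P_k$. The second loop is contractible in
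$\R^2\setminus(P_k\cap B_1)$, hence so is the first. The inclusion of
$B_1\setminus P_k$ in this space is a homotopy equivalence. Thus the first
loop is contractible in $B_1\setminus P_k$, and $h_k=1$. This is a
contradiction. Q.E.D.

\medskip
For small $\delta$, give the annulus $U=(\R/\ell\Z)\times(-\delta,\delta)$
the flat metric pulled back by $\Psi(x,y)=c(x)+yn(x)$. For smooth
$f:\R/\ell\Z\to(-\delta/2,\delta/2)$, let
\[
c_f(x)=\Psi(x,f(x)),\qquad\Omega_f=\{(x,y)\in U:y<f(x)\}.
\]
Let $\xi_0=\chi(y)\partial_y$, where $\chi\in C_c^\infty(-\delta,\delta)$,
$0\le\chi\le1$, and $\chi=1$ on $[-\delta/2,\delta/2]$. Integrals over
subsets of $U$ are taken with respect to area.

\begin{lemma}\label{sets}
Assume that $\liminf_{L\to\infty}\varphi(L)/L>0$. There are
$\delta,\eta,C>0$, depending only on $c$ and $\varphi$, with the following
property. Let $b$ be a path on $[t_0,t_1]$ joining $c_{f_0}$ to $c_{f_1}$,
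with $\Len(b)<\eta$. Suppose that $c$ is free or that $f_0=0$. Then
$\alpha(b)\le C\Len(b)$, and $\ell(b(t))\ge\ell/2$ for all $t$.

Moreover, $\Psi$ extends to a local isometry $Y\to\R^2$, where $Y$ is a flat
surface containing $U$ as an open subset, and there are a lift of $b$ to $Y$
and measurable sets $E_t\subset U$ such that $E_{t_i}=\Omega_{f_i}$ up to
null sets, the area of $E_t\triangle E_{t_0}$ is at most $\alpha(b)$, and
\begin{align}
\int_{E_t}\dv\xi&\le\int_{b(t)}|\xi|\,ds,\label{A}\\
\int_{E_{t_1}}u(t_1)-\int_{E_{t_0}}u(t_0)&\le\int_{t_0}^{t_1}
\Big(\int_{E_t}u_t+\int_{b(t)}|u||a_b|\,ds\Big)dt.\label{B}
\end{align}
Here $\xi$ is any Lipschitz vector field with compact support in $U$, and
$u$ is any bounded Lipschitz function on $[t_0,t_1]\times U$. In integrals
over $b(t)$, they are extended by zero to $Y$ and evaluated along the lift.
\end{lemma}

\noindent\textbf{Proof:} Fix $\epsilon$ as in Lemma \ref{cover}(ii). Choose
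$\delta\le\epsilon$ so that $U$ has area less than $\epsilon^2/2$. Choose
$\alpha_0>0$ less than the area of each of the sets
$U_\pm=\{\pm y>\delta/2\}$, and such that
$\alpha_0\|\dv\xi_0\|_\infty\le\ell/4$. Parametrize $b$ so that
$b(t_0)=c_{f_0}$. In the first two steps we assume only that
$\alpha(b)<\alpha_0$, and we do not use the terminal curve.

\paragraph{The lift:} The union of $\Psi(U)$ and the image of $b$ has area
less than $\epsilon^2$, so it does not project onto $\R^2/\epsilon\Z^2$.
Hence it misses some translate $P$ of $\epsilon\Z^2$. With $X,\gamma,g$ as
above, lift $\Psi$ to $\hat\Psi:\R\times(-\delta,\delta)\to X$ with
$\hat\Psi(\cdot,0)=\gamma$.

This map is injective. Suppose that $\hat\Psi(x,y)=\hat\Psi(x',y')$, and let
$\zeta=\Psi(x,y)$. Lemma \ref{cover}(i) gives $|x-x'|\le9\epsilon$. The
function $(c(s)-\zeta)\cdot c'(s)$ vanishes at $x$ and $x'$, and between
them its derivative is at least $1-10\epsilon\kappa_0>0$. So $x=x'$, and
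then $y=y'$.

Thus $\hat\Psi$ identifies $U$ with an open subset of
$Y=X/\langle g\rangle$. Lift $b$ to $\hat b:[t_0,t_1]\times\R\to X$,
starting from $\hat\Psi(x,f_0(x))$. By uniqueness of lifts,
$\hat b(t,x+\ell)=g\hat b(t,x)$. So $\hat b$ descends to a lift $\tilde b$
of $b$ to $Y$, which starts at the graph of $f_0$.

\paragraph{The sets:} For $\zeta\in U$, put
\[
W_t(\zeta)=1_{\Omega_{f_0}}(\zeta)+
\sum_{\tau\le t,\ \tilde b(\tau,x)=\zeta}\sgn a_b(\tau,x).
\]
The Jacobian of $\tilde b$ has modulus $|a_b||b_x|$. By the area formula,
$W_t$ is defined almost everywhere and is integrable. For bounded Borel $f$
on $U$ and $t<t'$, the same formula gives
\begin{align}
\int_Uf\,(W_{t'}-W_t)&=\int_t^{t'}\!\!\int_{b(\tau)}fa_b\,ds\,d\tau,
\label{W1}\\
\int_U|f||W_{t'}-W_t|&\le\int_t^{t'}\!\!\int_{b(\tau)}|f||a_b|\,ds\,d\tau.
\label{W2}
\end{align}
For smooth $\xi$ with compact support in $U$, Stokes' theorem gives
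\[
\frac d{dt}\int_{b(t)}\xi\cdot n_b\,ds=\int_{b(t)}(\dv\xi)\,a_b\,ds .
\]
Together with \eqref{W1} and the divergence theorem at $t=t_0$, this yields
\begin{equation}\label{flux}
\int_UW_t\dv\xi=\int_{b(t)}\xi\cdot n_b\,ds .
\end{equation}
So $W_t$ has bounded variation, and $|DW_t|\le\mu_t$ on $U$, where $\mu_t$
is the image of arclength under $\tilde b(t)$.

Let $E_t=\{W_t\ge1\}$. The coarea formula [2, Theorem 3.40] says that
$|DW|=\int_\R|D1_{\{W>\tau\}}|\,d\tau$ as measures, for any $W$ of bounded
variation. As $W_t$ is integer-valued, it follows that
\begin{equation}\label{per}
|D1_{E_t}|\le\mu_t .
\end{equation}
This proves \eqref{A} for smooth $\xi$, and by mollification for Lipschitz
$\xi$.

Since $|1_{E_{t'}}-1_{E_t}|\le|W_{t'}-W_t|$, \eqref{W2} shows that the area
of $E_t\triangle E_{t'}$ is at most $\alpha(b)$ and is $O(t'-t)$. It also
shows that
\begin{align*}
\int_{E_{t'}}u(t')-\int_{E_t}u(t)
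&=\int_t^{t'}\!\!\int_{E_{t'}}u_\tau\,d\tau+\int_U(1_{E_{t'}}-1_{E_t})u(t)\\
&\le\int_t^{t'}\Big(\int_{E_\tau}u_\tau+\int_{b(\tau)}|u||a_b|\,ds\Big)d\tau
+O((t'-t)^2).
\end{align*}
Summing over finer and finer partitions gives \eqref{B}.

\paragraph{The bound on the area:} By \eqref{A} with $\xi=\xi_0$,
\[
\ell(b(t))\ge\int(1-f_0\kappa)\,dx-\alpha_0\|\dv\xi_0\|_\infty\ge\ell/2 .
\]
Let $m_0=m(\ell/2)>0$ and $\eta=m_0\alpha_0/2$. Now let $b$ be as in the
statement. The preceding arguments apply to each initial segment of $b$
which sweeps out an area less than $\alpha_0$. On such a segment
$v_b\ge m_0\|a_b\|_1$, so the area is in fact at most
$\Len(b)/m_0<\alpha_0/2$. By continuity the whole path is such a segment,
and $\alpha(b)\le\Len(b)/m_0$.

\paragraph{The terminal curve:} We have
$\hat b(t_1,x)=h\hat\Psi(\psi(x),f_1(\psi(x)))$ for a deck transformation
$h$ and a diffeomorphism $\psi$ of $\R$ with $\psi(x+\ell)=\psi(x)\pm\ell$.
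Hence $gh=hg^{\pm1}$, and the image of $h\gamma$ is invariant under $g$. By
Lemma \ref{cover}(ii), $h\gamma=\gamma(\cdot+s_0)$, where $c(\cdot+s_0)=c$.
It follows that $h\hat\Psi(x,y)=\hat\Psi(x+s_0,y)$ and that $h$ commutes
with $g$.

If $c$ is free, then $s_0\in\ell\Z$, and $\tilde b(t_1)$ parametrizes the
graph of $f_1$. If $f_0=0$, we reach the same conclusion by using
$h^{-1}\hat b$ in place of $\hat b$. This lift also descends to $Y$ and
starts at the graph of $0$, with the same orientation, so the construction
of the sets applies to it.

By \eqref{flux}, one of the functions $W_{t_1}\pm1_{\Omega_{f_1}}$ is now
constant on $U$. Outside the image of $\tilde b$, which has area less than
$\alpha_0$, we have $W_{t_1}=1_{\Omega_{f_0}}$. So $W_{t_1}=0$ on a subset
of $U_+$ of positive area, and $W_{t_1}=1$ on a subset of $U_-$ of positive
area. This forces $W_{t_1}=1_{\Omega_{f_1}}$. Q.E.D.

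\medskip\noindent\textbf{Proof of the theorem:}

(ii) By Lemma \ref{upper}, only the lower bound remains. We may assume that
$\liminf\varphi(L)/L>0$, since otherwise $N=0$. Write $c$ for $c(t)$, and
take $U$ as in Lemma \ref{sets}. For small $h$, $c(t+h)$ is a
reparametrization of $c_{f_h}$, where $f_h=ha+O(h^2)$. The distance in
question is $O(|h|)$. So it suffices to consider paths $b(\tau)$ joining $c$
to $c_{f_h}$ with $\Len(b)\le C|h|$. Lemma \ref{sets} applies to them with
$f_0=0$, and $\alpha(b)=O(|h|)$. The estimates below are uniform in $b$ and
$\tau$.

Fix a smooth $u\in K_c$, extend it to $U$ independently of $y$, and put
$\Lambda=\|u\|_\infty^2$. Let $L=\ell(b(\tau))$. Apply \eqref{A} to $\xi_0$
and to $(\Lambda-u^2)\xi_0$. Since $E_\tau\triangle\Omega_0$ has area
$O(|h|)$,
\[
L\ge\ell-O(|h|),\qquad
\int_{b(\tau)}(\Lambda-u^2)\,ds\ge\Lambda\ell-\|u\|_2^2-O(|h|).
\]
The function $\varphi$ is continuous and is bounded away from zero on
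$[\ell/2,\infty)$. Therefore
\begin{align*}
\int_{b(\tau)}u^2ds&\le\|u\|_2^2+(L-\ell)\Lambda+O(|h|)\\
&\le\varphi(\max\{L,\ell\})+O(|h|)\le(1+o(1))\,\varphi(L).
\end{align*}
Now \eqref{B}, applied to $\pm u$, and the Cauchy--Schwarz inequality give
\[
\Big|h\int ua\,ds\Big|+O(h^2)
=\Big|\int_{\Omega_{f_h}}u-\int_{\Omega_0}u\Big|\le(1+o(1))\,\Len(b).
\]
Take the infimum over $b$, divide by $|h|$, let $h\to0$, and take the
supremum over $u$.

(i) Along a path starting at $c_0$, the function $\dist(c_0,c(t))$ is
Lipschitz. By (ii), $N_{c(t)}(a)$ is measurable in $t$ and bounds the
derivative of this function. Hence
$\dist(c_0,c_1)\le\int N_{c(t)}(a)\,dt\le\Len(c)$. Take the infimum over
$c$.

(iii) The left side of the equation for $\lambda$ decreases strictly and
continuously from $\infty$ to $0$, so $\lambda$ exists and is unique. Put
$\rho=\max\{1,|a|/\lambda\}$ and $L_0=\int\rho\,ds$. The equation says that
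$\int(a^2/\rho)\,ds=\lambda^2/A$. So the asserted value is $Q_c(a,\rho)$,
which is an upper bound by \eqref{Q}.

Let $u=\sqrt A\,e^{AL_0/2}a/(\lambda\rho)$. Then $\int ua\,ds=Q_c(a,\rho)$
and $\int\rho u^2ds=e^{AL_0}$. Also $u^2\le Ae^{AL_0}$, with equality
wherever $\rho>1$. Hence $\|u\|_2^2=e^{AL_0}(1-A(L_0-\ell))$, and for
$L\ge\ell$,
\[
\|u\|_2^2+(L-\ell)\|u\|_\infty^2\le e^{AL_0}\big(1+A(L-L_0)\big)\le e^{AL}.
\]
Thus $u\in K_c$, and the upper bound is attained. Q.E.D.

\begin{corollary}
The distance between concentric circles of radii $r_0<r_1$ is
$\int_{r_0}^{r_1}2\pi r\,m(2\pi r)\,dr$. If $\varphi=e^{A\ell}$ and
$2\pi r_0\ge1/A$, it equals $\int_{r_0}^{r_1}\sqrt{2\pi r}\,e^{\pi Ar}dr$,
and the path of expanding concentric circles is minimal.
\end{corollary}

\noindent\textbf{Proof:} The upper bound follows from Theorem \ref{main}(i)
and the case of equality in \eqref{m}. Along any path, the signed enclosed
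area $S$ satisfies $|S_t|\le\|a\|_1$ and the isoperimetric inequality
$\ell^2\ge4\pi|S|$. Since $m$ is nondecreasing, the speed is at least
$m(\sqrt{4\pi|S|})\,|S_t|$ wherever $S\ne0$. As $|S|$ passes from
$\pi r_0^2$ to $\pi r_1^2$, integration gives the lower bound. If
$\varphi=e^{A\ell}$ and $\ell\ge1/A$, then $m(\ell)^2=e^{A\ell}/\ell$, and
the integral is the length of the path of circles. Q.E.D.

\medskip
In this example, the ratios of the two bounds in \eqref{shah} to the
distance tend to $0$ and to $\infty$ as $r_1\to\infty$.

\section{Minimal Geodesics}

In this section $\varphi$ is smooth, with $\varphi'>0$ and $\varphi''>0$.
Examples are $e^{A\ell}$ and $\ell^k$ with $k>1$. A \emph{geodesic} is a
nonconstant horizontal path satisfying the equation [12, Eq.~(10)]
\begin{equation}\label{geo}
a_t=\frac\kappa2\Big(a^2-\frac{\varphi'}{\varphi}\int a^2ds\Big)
+\frac{\varphi'}{\varphi}\,a\int a\kappa\,ds .
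\end{equation}
From this and $(ds)_t=-\kappa a\,ds$, its speed is constant. Consider the
condition
\begin{equation}\label{cond}
a^2\le\frac{\varphi'(\ell)}{\varphi(\ell)}\int a^2ds .
\end{equation}
Shah showed that, at a free immersion, it holds for all $\theta$ exactly
when the sectional curvatures of the planes containing $a$ are bounded
above. He conjectured that for $\varphi=e^{A\ell}$ it characterizes the
locally minimal geodesics.

\begin{theorem}\label{minimal}
Let $c$ be a geodesic on a compact interval $I$, and let $t_*\in I$.

(i) If \eqref{cond} fails at some point $(t_*,\theta)$, then $c$ is not
minimal on any nondegenerate interval containing $t_*$.

(ii) Suppose that \eqref{cond} holds everywhere. Then there is $T>0$ such
that $c$ is minimal on each interval
$[t_0,t_1]\subset I\cap[t_*-T,t_*+T]$, provided that $c(t_*)$ is free or
that $t_*\in\{t_0,t_1\}$. Any other minimal path of constant speed on
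$[t_0,t_1]$ with the same ends coincides with $c$ in $B_i$.

In particular, a geodesic of free immersions is locally minimal if and only
if it satisfies \eqref{cond}.
\end{theorem}

\noindent\textbf{Proof:} Scale time so that $v_c=1$.

(i) At time $t_*$, take a smooth nonzero $\chi\ge0$ supported where
\eqref{cond} fails. The derivative of $Q_c(a,1+\tau\chi)^2$ at $\tau=0$ is
\[
\int\chi\,\big(\varphi'\|a\|_2^2-\varphi a^2\big)\,ds<0 .
\]
So $N_{c(t_*)}(a)<1$ by \eqref{Q}. By Lemma \ref{upper},
$\dist(c(t_*),c(t_*+h))<|h|$ for all small $h\ne0$. Since segments of
minimal paths are minimal, (i) follows.

(ii) Put $\Phi(t)=\varphi(\ell(t))$, $\Lambda(t)=\varphi'(\ell(t))$ and
$p=\Phi a$. Using $\ell_t=-\int\kappa a\,ds$, we may rewrite the
normalization, \eqref{cond} and \eqref{geo} as
\begin{equation}\label{p}
\int p^2ds=\Phi,\qquad p^2\le\Lambda,\qquad
2p_t=\frac\kappa\Phi\,(p^2-\Lambda).
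\end{equation}
Take $U$ and $\eta$ from Lemma \ref{sets} for the curve $c(t_*)$. The case
$t_*=t_1$ reduces to the case $t_*=t_0$ by time reversal. So we may assume
that $c(t_*)$ is free or that $t_*=t_0$.

\paragraph{Normal coordinates:} For $t$ near $t_*$, the curve $c(t)$ lifts
to a graph in $U\cap\{|y|<\delta/2\}$. Let $\Omega_t$ be the region below
this graph. Choose $T_0,r_0>0$ such that, for $|t-t_*|\le T_0$, the map
$(\theta,r)\mapsto c(t,\theta)+rn(t,\theta)$ lifts to an embedding of
$S^1\times[-r_0,r_0]$ in $U$. On its image, regard $\theta$ and $r$ as
functions of time and position. Differentiating $c+rn$ at a fixed position,
and using $c_t=an$, we obtain the first two of the relations
\begin{equation}\label{r}
r_t=-a,\qquad\theta_t=O(|r|),\qquad\nabla r=n,\qquad
\Delta r=-\kappa+O(|r|).
\end{equation}
The other two are the usual properties of the signed distance. Put
$z=r/r_0$ on this tube. On the rest of $U$, put $z=-1$ in $\Omega_t$ and
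$z=1$ outside $\Omega_t$.

\paragraph{The test function:} Let $M$ be a large constant, to be chosen
below. Take $T\le T_0$ with $2T<\eta$ and $MT\le\min_I\sqrt\Lambda$. For
$|t-t_*|\le T$, define
\[
u=(1-|z|)\,p(t,\theta)-M(t-t_*)\,z,\qquad
\xi=(\Lambda-u^2)(1-z^2)\nabla r .
\]
Outside the tube this means $u=-M(t-t_*)z$ and $\xi=0$. Both are Lipschitz,
and $\xi$ has compact support in $U$. By \eqref{p},
$|u|\le(1-|z|)\sqrt\Lambda+|z|\sqrt\Lambda$. Hence
\begin{equation}\label{xi}
|\xi|\le\Lambda-u^2 .
\end{equation}
The corner of $u$ along $z=0$ is what allows equality in \eqref{cond}.

Below, $C$ and the implied constants do not depend on $M$, $T$ or the
competing path. This is possible because $|M(t-t_*)|\le\sqrt\Lambda$. In
particular $u_r$ and $\dv\xi$ are bounded, and $u=p+O(|z|)$. For $0<|z|<1$,
\eqref{r} gives
\begin{align*}
u_t&=p_t-au_r-Mz+O(|z|),\\
\dv\xi&=-2pu_r-\kappa(\Lambda-p^2)+O(|z|).
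\end{align*}
In the combination $2u_t-\Phi^{-1}\dv\xi$, the terms containing $u_r$ cancel
because $p=\Phi a$. The terms containing $p_t$ and $\kappa$ cancel by
\eqref{p}. Thus
\begin{equation}\label{HJ}
2u_t-\Phi^{-1}\dv\xi=-2Mz+O(|z|).
\end{equation}
This also holds outside the tube, and hence almost everywhere in $U$.

\paragraph{Comparison with another path:} Let $b$ be any path on $[t_0,t_1]$
joining $c(t_0)$ to $c(t_1)$, with $\Len(b)\le t_1-t_0$. Lemma \ref{sets}
applies to it. Put $w=1_{E_t}-1_{\Omega_t}$, $L=\ell(b(t))$, and
\[
D=\int_Uzw,\qquad J=\int_Uw\dv\xi,\qquad
R=\varphi(L)-\Phi-\Lambda(L-\ell).
\]
Then $zw=|z||w|$, so $D\ge0$. Also $R\ge0$, with equality only if $L=\ell$.
By the divergence theorem, $\int_{\Omega_t}\dv\xi=\Lambda\ell-\Phi$. So
\eqref{xi} and \eqref{A} give
\[
\int_{b(t)}u^2ds\le\Lambda L-\int_{E_t}\dv\xi=\varphi(L)-R-J .
\]
Consequently
\[
2\int_{b(t)}|u||a_b|\,ds\le v_b^2+\frac1{\varphi(L)}\int_{b(t)}u^2ds
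\le v_b^2+1-\frac{R+J}{\varphi(L)} .
\]
For the geodesic itself, $u=p$ on $c(t)$ and $\int pa\,ds=1$. Hence
$\frac d{dt}\int_{\Omega_t}u=\int_{\Omega_t}u_t+1$. Integrate this identity
and subtract it from \eqref{B}. As $w=0$ at $t_0$ and $t_1$, we obtain
\begin{equation}\label{comp}
\int_{t_0}^{t_1}(v_b^2-1)\,dt\ge
\int_{t_0}^{t_1}\Big(\frac{R+J}{\varphi(L)}-2\int_Uu_tw\Big)dt .
\end{equation}

\paragraph{Estimates of the right side:} By \eqref{HJ},
\begin{equation}\label{e1}
\frac J\Phi-2\int_Uu_tw\ge(2M-C)D .
\end{equation}
For every $\tau>0$, the set $\{|z|<\tau\}$ has area at most $C\tau$. So
$\int_U|w|\le C\tau+D/\tau$. Optimizing $\tau$ gives
\begin{equation}\label{e2}
J^2\le C\Big(\int_U|w|\Big)^2\le CD .
\end{equation}
Next we claim that $(\varphi(L)-\Phi)^2\le C\varphi(L)R$. Recall that
$L\ge\ell(t_*)/2$. For $L$ in a bounded range, the claim follows from
$R\ge(L-\ell)^2/C$, which holds because $\varphi''>0$. For large $L$, strict
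convexity gives $\varphi(L)\ge\Lambda_1L$ with a constant
$\Lambda_1>\max_I\Lambda$. Then $R\ge\varphi(L)/C$, and the claim follows
again. Therefore
\begin{equation}\label{e3}
\Big|\frac J{\varphi(L)}-\frac J\Phi\Big|
\le C|J|\sqrt{\frac R{\varphi(L)}}\le\frac R{2\varphi(L)}+CJ^2 .
\end{equation}
Insert \eqref{e1}--\eqref{e3} in \eqref{comp}, and fix $M$ so large that the
coefficient of $D$ is at least $1$. The result is
\begin{equation}\label{final}
\int_{t_0}^{t_1}(v_b^2-1)\,dt\ge
\int_{t_0}^{t_1}\Big(D+\frac R{2\varphi(L)}\Big)dt\ge0 .
\end{equation}

Suppose that $\Len(b)<t_1-t_0$. Reparametrize time in $b$ proportionally to
$\int(v_b^2+\tau^2)^{1/2}dt$, with $\tau>0$ small. The new path has $v_b<1$
on $[t_0,t_1]$, contrary to \eqref{final}. So $c$ is minimal.

If $b$ is minimal and has constant speed, then $v_b=1$, and \eqref{final}
gives $E_t=\Omega_t$ and $L=\ell$ for almost all $t$. By \eqref{per},
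$\mu_t$ then dominates the arclength measure of the embedded lift of $c(t)$.
The two measures have the same mass, so they are equal. By continuity this
holds for all $t$. Thus the lift of $b(t)$ runs exactly once around that of
$c(t)$. Q.E.D.

\medskip
The theorem yields many minimal geodesics besides concentric circles.

\begin{corollary}\label{exist}
Let the immersion $c_0$ and the function $a_0$ be real analytic, and suppose
that they satisfy \eqref{cond} strictly. Then there is a minimal geodesic
starting at $c_0$ with normal velocity $a_0$.
\end{corollary}

\noindent\textbf{Proof:} We use the abstract Cauchy--Kovalevskaya theorem of
Nirenberg and Nishida [11]. Let $\mathcal B_\sigma$, $0<\sigma<\sigma_0$, be
Banach spaces with inclusions $\mathcal B_\sigma\subset\mathcal B_{\sigma'}$
of norm at most $1$ for $\sigma'<\sigma$. Suppose that, for all
$\sigma'<\sigma$, $F$ maps the ball of a fixed radius about $0$ in
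$\mathcal B_\sigma$ into $\mathcal B_{\sigma'}$ with Lipschitz constant
$C/(\sigma-\sigma')$, and that $\|F(0)\|_\sigma$ is bounded. The theorem
says that $V_t=F(V)$, $V(0)=0$, has a solution which is of class $C^1$ in
each $\mathcal B_\sigma$ for small $|t|$.

Write $c_\theta=\omega e^{i\vartheta}$, so that $ds=\omega\,d\theta$ and
$\kappa=\vartheta_\theta/\omega$. Consider \eqref{geo} together with
\[
\omega_t=-a\vartheta_\theta,\qquad\vartheta_t=a_\theta/\omega .
\]
Let $V$ be $(\omega,\vartheta,a)$ minus its initial value. Let
$\mathcal B_\sigma$ consist of the triples of bounded periodic holomorphic
functions on $|\mathrm{Im}\,\theta|<\sigma$ which are real on the real axis.
The system is linear in the first derivatives, and its nonlocal terms are
built from integrals over the real circle. So Cauchy's estimate verifies the
hypotheses, for a small radius and small $\sigma_0$. The equations show that
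the solution is smooth in $t$.

Put $c=c_0+\int_0^tiae^{i\vartheta}dt$. Since
$(\omega e^{i\vartheta})_t=(iae^{i\vartheta})_\theta$, we have
$c_\theta=\omega e^{i\vartheta}$, and $c$ is a geodesic. It satisfies
\eqref{cond} for small $|t|$, so Theorem \ref{minimal} applies with
$t_*=t_0=0$. Q.E.D.

\medskip
The proviso in Theorem \ref{minimal}(ii) cannot be dropped. Suppose that
$c(t_*)\circ\psi=c(t_*)$ for a reparametrization $\psi$, but
$a\circ\psi\ne a$ at time $t_*$. At unit speed, the straight segment from
$c(t_*-h)$ to $c(t_*+h)\circ\psi$ has length
$h\sqrt\Phi\,\|a+a\circ\psi\|_2+o(h)$, which is less than $2h$ for small
$h>0$. The proof of Corollary \ref{exist} produces such geodesics satisfying
\eqref{cond}: for $\varphi=e^{A\ell}$, start from a large circle traced
twice, with $a_0$ nearly constant and not invariant.

\section{Hypersurfaces}

Replace $S^1$ by a closed connected oriented manifold $\mathcal M$ of
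dimension $d$, immersed in $\R^{d+1}$. Let $ds$ be the induced volume
element, $\ell$ the total volume, and $\kappa$ the sum of the principal
curvatures. The definitions of \S2 make sense as they stand, with $\alpha$
the volume swept out. The geodesic equation is still \eqref{geo}; see [4].

\begin{theorem}
For hypersurfaces, parts (i) and (iii) of Theorem \ref{main} hold without
change, and part (ii) holds whenever $c(t)$ is embedded. Theorem
\ref{minimal} holds for geodesics of embeddings, the competitors being all
paths of immersions. In particular, for $\varphi=\ell$ the distance is the
infimum of the volume swept out, in every dimension.
\end{theorem}

\noindent\textbf{Proof:} Three points in the preceding proofs need
adjustment.

First, in Lemma \ref{teeth}, fix a Morse function $F$ on $\mathcal M$ and a
smooth $\chi:\mathcal M\to[0,1]$ vanishing near its critical points. Use
\[
c^k=c+k^{-1}\beta Z_k(kF)\,n,\qquad
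\beta=\chi\sqrt{\rho^2-1}\,/\,|\nabla F| ,
\]
where the gradient is taken in the metric induced by $c(t)$. The level sets
of $F$ are null, so the corners of $Z_k$ can be rounded in such a way that
$|Z_k'(kF)|=1$ outside a set of measure at most $1/k$. Outside this set the
volume element of $c^k$ is $(\rho_\chi+O(1/k))\,ds$, where
$\rho_\chi^2=1+\chi^2(\rho^2-1)$. Its product with the normal velocity is
$(a+O(1/k))\,ds$ everywhere. We obtain the lemma with $\rho_\chi$ in place
of $\rho$, and then let $\chi\to1$ almost everywhere. Lemma \ref{upper}
follows as before.

Second, the proof of Theorem \ref{main}(i) needs only Lemma \ref{upper} and
the measurability of $N_{c(t)}(a)$. If $0\ne u\in K_{c(t)}$, then $\varphi$
is bounded away from zero on $[\ell(t)/2,\infty)$. By continuity of
$\varphi$, for each $0<\tau<1$ we have $\tau u\in K_{c(t')}$ for all $t'$
near $t$. So $N_{c(t)}(a)$ is lower semicontinuous in $t$, hence measurable.

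Third, for an embedding $c$, take $U$ in Lemma \ref{sets} to be a thin
tubular neighborhood, and take $Y=\R^{d+1}$ and $\tilde b=b$. Both ends of
$b$ are then graphs in $U$, and Lemma \ref{cover} is not needed. The flux of
$\xi_0$ through the graph of $f_0$ is at least $3\ell/4$ if $\delta$ is
small. The remaining arguments for Lemma \ref{sets}, Theorem \ref{main} and
Theorem \ref{minimal}, including \eqref{r}, do not depend on the dimension.
Q.E.D.

\section{References}

\begin{enumerate}
\item F. Almgren, J. E. Taylor and L. Wang, ``Curvature-driven flows: a
variational approach'', SIAM J. Control Optim. 31, 1993.

\item L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\item M. Bauer, M. Bruveris and P. W. Michor, ``Overview of the geometries
of shape spaces and diffeomorphism groups'', J. Math. Imaging Vision 50,
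2014; arXiv:1305.1150.

\item M. Bauer, P. Harms and P. W. Michor, ``Almost local metrics on shape
space of hypersurfaces in $n$-space'', SIAM J. Imaging Sci. 5, pp. 244--310,
2012.

\item H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman and C. Wenk, ``From
curves to words and back again: geometric computation of minimum-area
homotopy'', arXiv:2309.02383.

\item J. Fischer, S. Hensel, T. Laux and T. M. Simon, ``The local structure
of the energy landscape in multiphase mean curvature flow: weak-strong
uniqueness and stability of evolutions'', arXiv:2003.05478.

\item C. A. Micchelli, J. M. Morales and M. Pontil, ``Regularizers for
structured sparsity'', Adv. Comput. Math. 38, 2013.

\item P. W. Michor and D. Mumford, ``Riemannian geometries on spaces of
plane curves'', J. Eur. Math. Soc. 8, pp. 1--48, 2006.

\item P. W. Michor and D. Mumford, ``An overview of the Riemannian metrics
on spaces of curves using the Hamiltonian approach'', Appl. Comput. Harmon.
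Anal. 23, pp. 74--113, 2007.

\item Z. Nie, ``On the minimum area of null homotopies of curves traced
twice'', arXiv:1412.0101.

\item T. Nishida, ``A note on a theorem of Nirenberg'', J. Differential
Geom. 12, pp. 629--633, 1977.

\item J. Shah, ``$H^o$-type Riemannian metrics on the space of planar
curves'', arXiv:math/0510192, 2005; Quart. Appl. Math. 66, 2008. Section and
equation numbers refer to the arXiv version.

\item A. Yezzi and A. Mennucci, ``Metrics in the space of curves'',
arXiv:math/0412454.
\end{enumerate}

\end{document}
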